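\documentclass{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\ord}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\rd}{rd}
\DeclareMathOperator{\pr}{pr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}

\begin{document}
\title[Sums of two units in cyclic fields]{On sums of two units in cyclic fields of prime power degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

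\begin{abstract}
Let $d$ be a power of an odd prime. We show that only finitely many rational integers are a sum of two units in some cyclic number field of degree $d$, and that these integers are effectively computable. If $3\nmid d$, then the equation $\eps+\delta=n$, in units $\eps,\delta$ and a nonzero integer $n$, has only finitely many solutions in all of these fields taken together. This extends a theorem of Freitas, Kraus and Siksek for $n=1$ and prime degree, and the finiteness theorem of Komatsu and of Tinkov\'a, Visser and Yatsyna for cyclic cubic fields. The proof uses the recent effective form of Vojta's inequality. For prime $d\geq5$ we give a second proof which does not use it.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field with maximal order $\ord_K$ and discriminant $\Delta_K$. We consider the equation
\begin{equation}\label{eq:main}
\eps+\delta=n,\qquad \eps,\delta\in\ord_K^*,\quad n\in\Z\setminus\{0\},
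\end{equation}
and write $N_K$ for the set of positive $n$ which occur. Tinkov\'a, Visser and Yatsyna \cite{TVY} proved that $N_K$ is finite unless $K$ has a real quadratic subfield. For many fields, among them all fields of odd degree, Visser and Ziegler \cite{VZ} bounded the solutions effectively in terms of $K$.

In general the bound must depend on the field. Indeed, for $n\geq3$ a root $\eps$ of $X^{d-1}(X-n)-1$ has degree $d$, and both $\eps$ and $n-\eps$ are units. Our main result is that for cyclic fields of odd prime power degree the dependence on the field disappears. We denote by $h(\cdot)$ the absolute logarithmic Weil height.

\begin{theorem}\label{th:main}
Let $d$ be a power of an odd prime $\ell$. There is an effectively computable constant $C(d)$ such that, for every cyclic field $K$ of degree $d$, every solution of \eqref{eq:main} satisfies
$$\max\{\log|n|,h(\eps),h(\delta)\}\leq C(d),$$
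unless $\ell=3$, $n=\pm1$ and $1/\delta$ is a Galois conjugate of $\eps$.
\end{theorem}

The exception occurs in every one of Shanks' simplest cubic fields, and for $\ell=2$ the traces of real quadratic units give unbounded $n$. We obtain the following consequences.

\begin{corollary}\label{cor:main}
Let $d>1$ be a power of an odd prime $\ell$.
\begin{enumerate}
\item The union of the sets $N_K$ over all cyclic fields $K$ of degree $d$ is finite and effectively computable.
\item If $\ell\geq5$, one can compute finitely many fields of degree $\ell$ such that $N_K=\{2\}$ for every cyclic field $K$ of degree $d$ which contains none of them.
\item If $\ell\geq5$, then up to integer translations only finitely many monic irreducible polynomials in $\Z[X]$ of degree $d$ with cyclic Galois group take values in $\{\pm1\}$ at two distinct integers.
\end{enumerate}
\end{corollary}

When $d$ is not prime, the proof needs a lower bound for the heights of relative units, which may be of independent interest. By a \emph{relative unit} of $K$ we mean a unit whose norm to the subfield of index $\ell$ is $1$.

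\begin{theorem}\label{th:relative}
Let $d$ be a power of an odd prime $\ell$, let $K_1$ be a cyclic field of degree $\ell$, and let $C$ be a positive integer. Let $K\supseteq K_1$ be a cyclic field of degree $d$ which has a relative unit $\rho\neq1$ with $h(\rho)\leq C\log\Delta_K$. Then $\Delta_K$ is effectively bounded in terms of $d$, $K_1$ and $C$.
\end{theorem}

Both theorems use the effective form of Vojta's conjecture proved in a preprint of OpenAI \cite{OpenAI}, which we state as Lemma~\ref{lem:vojta}. For a single field this result settles \eqref{eq:main}, and hence the conjecture made in \cite{VZ}. The bounds it gives grow with $\Delta_K$, and our task is to bound $\Delta_K$ itself. Since \cite{OpenAI} is very recent, we also prove Theorem~\ref{th:main} for every prime $d\geq5$ without it.

We have not been able to treat other Galois groups, and we leave the following question open.

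\begin{problem}
Let $d$ be odd. Is the union of the sets $N_K$ over all abelian fields of degree $d$ finite?
\end{problem}

\bigskip
Let us recall the earlier work on \eqref{eq:main} in families of fields. The problem goes back to Newman \cite{Newman}, who asked for $N_K$ when $K=\Q(\zeta_p)$. By Theorem~\ref{th:main}, if $d>1$ is a power of a prime $\ell\geq5$, then only finitely many of these fields contain a solution of degree $d$.

Vukusic and Ziegler \cite{VuZ} studied the simplest cubic fields. Tinkov\'a, Visser and Yatsyna \cite[Theorem~1.2]{TVY}, and also Komatsu (see \cite[Section~1]{TVY}), found all solutions in all cyclic cubic fields. The union of the sets $N_K$ is then $\{1,2,3,4,5,7,19,22\}$. The proof in \cite{TVY} rests on an explicit discriminant formula and on Hoshi's solution of a one-parameter family of cubic Thue equations.

The closest result in higher degree is due to Freitas, Kraus and Siksek \cite{FKS}. They showed that for a prime $\ell\neq3$ only finitely many cyclic fields of degree $\ell$ have $1\in N_K$. Their observation is that units are congruent to $2\ell$-th roots of unity modulo a ramified prime. We start from the same congruence, although by itself it gives no bound when $n$ varies, or even when $n=2$. For other recent work, on exceptional units in fields of unit rank two and on sums of three units in a given cyclic cubic field, see \cite{Lu} and \cite{PVZ}.

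\bigskip
Section~\ref{sec:prelim} fixes the notation and states the tools. In Section~\ref{sec:ramified} we bound the totally ramified primes of $K$. The point is that $\eps$ and $\delta$ must satisfy a multiplicative relation over the group ring, and that a large totally ramified prime determines this relation. In Section~\ref{sec:subfield} we prove Theorem~\ref{th:relative} and deduce Theorem~\ref{th:main} and Corollary~\ref{cor:main}. Section~\ref{sec:prime} contains the second proof for prime degree.

\section{Preliminaries}\label{sec:prelim}

We use the standard properties of heights of points and linear subspaces \cite{BG}, and we regard $\Qbar$ as a subfield of $\C$. A statement holds \emph{generically} on an irreducible variety if it holds outside a proper closed subset. All such subsets, and all implied constants, are effectively computable. For example, if a rational function $g$ is algebraic over $\Qbar(f_1,\dots,f_m)$, then generically
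\begin{equation}\label{eq:algebraic}
h(g(P))\ll 1+h(f_1(P))+\dots+h(f_m(P)).
\end{equation}

For a single field we use the following result \cite[Corollary~1]{VZ}.

\begin{lemma}\label{lem:VZ}
If $K$ has odd degree, then the heights of the solutions of \eqref{eq:main} are effectively bounded in terms of $K$.
\end{lemma}

By Hermite's theorem it therefore suffices to bound $\Delta_K$. It is enough to bound the ramified primes, since for fields of degree $d$ we have
\begin{equation}\label{eq:disc}
\log|\Delta_K|\leq d\sum_{p\mid\Delta_K}\log p+O_d(1).
\end{equation}

\subsection{Relative units}
From now on $d>1$ is a power of the odd prime $\ell$, and $K$ is a cyclic field of degree $d$ with discriminant $\Delta$. Thus $K$ is totally real. Let $\sigma$ generate $G=\Gal(K/\Q)$, put $\tau=\sigma^{d/\ell}$, and let $K'$ be the fixed field of $\tau$. Every element of $K\setminus K'$ generates $K$.

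The group $E$ of relative units is torsion-free of rank $d-d/\ell=\varphi(d)$. It is a module over
$$R=\Z[G]/(1+\tau+\dots+\tau^{\ell-1})\cong\Z[\zeta_d].$$
We regard elements $A$ of $R$, or of a group ring of $G$, as polynomials in $\sigma$, and write $A(z)$ for their values. A nonzero $A\in R$ divides a nonzero integer, so $\rho^A\neq1$ for all $\rho\in E\setminus\{1\}$. Such a unit $\rho$ generates $K$. Mahler's bound for the discriminant of a polynomial gives $\log\Delta\leq d\log d+2d(d-1)h(\rho)$, and therefore
\begin{equation}\label{eq:lower}
h(\rho)\geq\frac{\log\Delta}{4d^2}\qquad\text{for all }\rho\in E\setminus\{1\},\text{ if }\Delta\geq d^{2d}.
\end{equation}
For a unit $\rho$ we put $L(\rho)=(\log|\sigma^i\rho|)_{i\in\Z/d\Z}$, so that $h(\rho)=\|L(\rho)\|_1/(2d)$. If $\sigma$ acts on vectors by $(\sigma u)_i=u_{i+1}$, then $L(\rho^A)=AL(\rho)$.

\begin{lemma}\label{lem:relation}
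Assume that $\Delta\geq d^{2d}$ and that $\rho_1,\rho_2\in E\setminus\{1\}$ have height at most $C\log\Delta$. Then $\rho_1^A=\rho_2^B$ for some nonzero $A,B\in R$ whose coefficients are bounded in terms of $d$ and $C$.
\end{lemma}

\begin{proof}
Put $q=\lceil16d^3C\rceil$. There are $(q+1)^{2\varphi(d)}$ pairs $(A,B)$ whose coefficients in the basis $1,\sigma,\dots,\sigma^{\varphi(d)-1}$ lie in $[0,q]$. The units $\rho_1^A\rho_2^{-B}$ have height at most $2dqC\log\Delta$. The height is a norm on $E\otimes\R$, so by \eqref{eq:lower} and a comparison of volumes at most $(1+16d^3qC)^{\varphi(d)}$ of these units are distinct. Hence two of them coincide. In the resulting relation neither exponent is zero, because $\rho_1,\rho_2\neq1$.
\end{proof}

Let $T\subset\Gm^d$ be the torus defined by $\prod_{j=0}^{\ell-1}x_{i+jd/\ell}=1$ for $i\in\Z/d\Z$. Its character group is $R$, where $A=\sum a_i\sigma^i$ corresponds to $x^A=\prod x_i^{a_i}$. The group $G$ acts on $T$ by shifting the coordinates, and we write $s$ for the shift $(x_i)\mapsto(x_{i+1})$. A unit $\rho\in E$ gives the point $\underline\rho=(\sigma^i\rho)_i\in T$, whose Galois conjugate under $\sigma$ is $s(\underline\rho)$.

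Finally, by changing signs we can write any solution of \eqref{eq:main} in the form
\begin{equation}\label{eq:normal}
\eps+\nu\delta=n,\qquad \Norm_{K/\Q}\eps=\Norm_{K/\Q}\delta=1,\qquad\nu=\pm1.
\end{equation}
If $\nu=1$, then taking norms in $\delta\equiv-\eps\pmod n$ shows that $n$ divides $2$.

\subsection{Vojta's inequality}
The next lemma is the case of integral points of \cite[Theorem~A]{OpenAI}, which is an effective form of the conjecture in \cite{Vojta}. See \cite{Kravatskiy} for references to its formal verification and to related work. We write $\rd$ for the root discriminant.

\begin{lemma}\label{lem:vojta}
Let $W$ be a smooth projective variety over a number field $F$, with canonical divisor $K_W$, a normal crossings divisor $D$ and an ample divisor $M$. Fix a finite set $S$ of places, a model of $(W,D)$ over the $S$-integers, an integer $d\geq1$ and a rational $\kappa>0$. Then one can compute a proper closed subset $W'\subset W$ and a constant $c$ such that
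$$h_{K_W+D}(Q)\leq\log\rd(F(Q))+\kappa h_M(Q)+c$$
for all $Q\notin W'$ with $[F(Q):F]\leq d$ which are $S$-integral with respect to $D$.
\end{lemma}

We need the following standard consequence.

\begin{lemma}\label{lem:three}
If $x_1,x_2,x_3\in\ord_K^*$ satisfy $x_1+x_2+x_3=1$ and no subsum vanishes, then $h(x_i)\ll_d\log\Delta$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:vojta} to the projective closure of this plane, with $D$ the union of the lines $x_i=0$ and the line at infinity. Since $K_W+D$ is ample, we get the bound outside finitely many points and irreducible curves, which do not depend on $K$. On the smooth complete model of such a curve, of genus $g$ say, let $D'$ be the set of zeros and poles of the $x_i$. If $2g-2+|D'|>0$, we apply Lemma~\ref{lem:vojta} again. Otherwise $x_i=c_it^{a_i}$ for some parameter $t$, with the $a_i$ not all zero, and then a subsum vanishes identically on the curve.
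\end{proof}

\subsection{Logarithmic forms}
The following lemma is well known; see \cite{Ax,Rosenlicht}.

\begin{lemma}\label{lem:residue}
Let $\FF/k$ be a finitely generated extension in characteristic $0$, and let $u_1,\dots,u_m\in\FF^*$. If $\sum c_j\,du_j/u_j=0$ in $\Omega_{\FF/k}$ with $c_j\in k$ not all zero, then $\prod u_j^{a_j}$ is algebraic over $k$ for some integers $a_j$, not all zero.
\end{lemma}

\begin{proof}
Taking residues gives $\sum c_jv(u_j)=0$ for every divisorial valuation $v$ of $\FF/k$. So the integer vectors $(v(u_j))_j$ are all orthogonal to some nonzero integer vector $(a_j)_j$, and $\prod u_j^{a_j}$ has no zeros or poles.
\end{proof}

\subsection{Tools for the second proof}
The remaining three lemmas are used only in Section~\ref{sec:prime}. The first is Ax's theorem \cite{Ax}.

\begin{lemma}\label{lem:ax}
If $u_1,\dots,u_m\in t\C[[t]]$ are linearly independent over $\Q$, then the field generated by the $u_i$ and the $e^{u_i}$ has transcendence degree at least $m+1$ over $\C$.
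\end{lemma}

\begin{lemma}\label{lem:compare}
Let $f_1,\dots,f_r,g$ be rational functions on an irreducible variety over $\Qbar$, with $f_1,\dots,f_r$ algebraically independent. Assume that $\Phi(f_1,\dots,f_r,g)=0$, where $\Phi$ is irreducible, of total degree $m$ in the first $r$ variables and of degree $p$ in the last. Then generically
$$h(g(P))\leq\frac{2mr}{p}\sum_ih(f_i(P))+O(1).$$
\end{lemma}

\begin{proof}
We may assume that $m\geq1$. Let $\mathcal A_t$ be the span of the monomials of degree at most $2mr$ in the $f_i$ and of degree less than $t$ in $g$. With $N=\binom{2mr+r}{r}$ we have $\dim\mathcal A_p=pN$. Since $\binom{2mr-m+r}{r}>(1-\frac1{2r})^rN\geq N/2$, counting the multiples of $\Phi$ gives
$$\dim\mathcal A_{3p}\leq3pN-2p\binom{2mr-m+r}{r}<2pN.$$
Hence $g^{2p}=U_1/U_2$ with nonzero $U_1,U_2\in\mathcal A_p$. Generically this gives $2p\,h(g(P))\leq p\,h(g(P))+2mr\sum_i h(f_i(P))+O(1)$.
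\end{proof}

The last tool is Dill's extension of R\'emond's generalized Vojta inequality \cite{Remond}. Despite its name, it is unrelated to Lemma~\ref{lem:vojta}. What matters for us is that each point is compared only with the height of its own variety.

\begin{lemma}\label{lem:dill}
For positive integers $N,t,\theta,w$ there is an effectively computable $c_0$ with the following property. Let $X_1,X_2\subseteq\PP^N$ be linear subspaces of positive dimension over $\Qbar$, and let $P_i\in X_i$ be points with nonzero coordinates. Let $a_1,a_2$ be positive integers and let $\phi:\PP^N\times\PP^N\dashrightarrow\PP^N$ be given by monomials of bidegree $(ta_1,ta_2)$. For irreducible subvarieties $Y_i$ with $P_i\in Y_i\subseteq X_i$, let $I(Y_1,Y_2)$ be the top self-intersection number of $\phi^*\mathcal O(1)$ on the closure of the graph of $\phi|_{Y_1\times Y_2}$. Assume that for all such $Y_1,Y_2$ we have
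\begin{equation}\label{eq:intersection}
I(Y_1,Y_2)\geq\theta^{-1}\prod_{i=1}^2(\deg Y_i)^{-w}a_i^{\dim Y_i}.
\end{equation}
If $a_1\geq c_0a_2$ and $h(P_i)\geq c_0(h(X_i)+1)$ for $i=1,2$, then
$$a_1h(P_1)+a_2h(P_2)\leq c_0\,h(\phi(P_1,P_2)).$$
\end{lemma}

This is \cite[Theorem~1.1]{Dill} for two factors. In the notation used there, $\mathcal X$ is the closure of the graph of $\phi|_{X_1\times X_2}$, and we take $\mathcal M=\phi^*\mathcal O(1)$, $\mathcal P=\mathcal M\otimes\mathcal N_a$, $t_1=t+1$ and $t_2=1$. The bundle $\mathcal N_a=\mathcal O(a_1,a_2)$ is generated by $(N+1)^2$ monomials.

\section{Totally ramified primes}\label{sec:ramified}

\begin{proposition}\label{prop:ramified}
There is an effectively computable $p_0(d)$ with the following property. If \eqref{eq:main} has a solution with $\Q(\eps)=K$ and a prime $p>p_0(d)$ is totally ramified in $K$, then $\ell=3$, $n=\pm1$ and $1/\delta$ is a Galois conjugate of $\eps$.
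\end{proposition}

\begin{proof}
We write the solution as in \eqref{eq:normal} and assume that $p>d^{2d}$. The units $\rho_1=\eps/\tau\eps$ and $\rho_2=\delta/\tau\delta$ lie in $E\setminus\{1\}$. Consider the equation
$$\frac{\eps}{\tau\eps}+\frac{\nu\delta}{\tau\eps}-\frac{\nu\tau\delta}{\tau\eps}=1.$$
No subsum vanishes. Indeed $n\neq0$ and $\delta\neq\tau\delta$, while $\eps=\nu\tau\delta$ would give $\tau\eps=\nu\delta$ and so $\tau^2\eps=\eps$. By Lemma~\ref{lem:three}, $\rho_1$ and $\rho_2$ have height $\ll_d\log\Delta$. Lemma~\ref{lem:relation} now gives
\begin{equation}\label{eq:AB}
\rho_1^A=\rho_2^B
\end{equation}
with nonzero $A,B\in R$ from a finite set which depends only on $d$.

Next we determine $A/B$. Let $\pp$ be the prime above $p$ and let $\pi$ be a uniformizer. As the ramification is tame, the residue $\omega\in\F_p^*$ of $\sigma\pi/\pi$ has order $d$, and $\sigma$ acts on $\pp^j/\pp^{j+1}$ as multiplication by $\omega^j$. Put
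$$u=\eps-\tau\eps=-\nu(\delta-\tau\delta),$$
and let $j\geq1$ be the valuation of $u$ at $\pp$. If $\ell\mid j$, then $\tau u\equiv u\pmod{\pp^{j+1}}$. This is impossible, because $u+\tau u+\dots+\tau^{\ell-1}u=0$ and $p\neq\ell$. Hence $z=\omega^j$ also has order $d$.

The residues $\xi,\eta\in\F_p^*$ of $\eps,\delta$ satisfy $\xi^d=\eta^d=1$, since both norms are $1$. Write $\xi=z^a$, $\eta=z^b$ and $m=a-b$. Modulo $\pp^{j+1}$ we have $\rho_1\equiv1+u/\xi$ and $\rho_2\equiv1-\nu u/\eta$. So \eqref{eq:AB} yields $A(z)/\xi=-\nu B(z)/\eta$, that is,
$$A(z)+\nu z^mB(z)=0\quad\text{in }\F_p.$$
Thus $p$ divides the norm of $A+\nu\sigma^mB\in R$, which is bounded in terms of $d$. For $p>p_0(d)$ we conclude that $A=-\nu\sigma^mB$. Cancelling $B$ in \eqref{eq:AB} gives $\rho_2(\sigma^m\rho_1)^\nu=1$. In other words,
$$c:=\delta\,(\sigma^m\eps)^\nu\in K'.$$

First, let $\nu=-1$, so that $\eps-c\,\sigma^m\eps=n$. If $\sigma^m=1$, then $\eps(1-c)=n\neq0$ gives $\eps\in K'$, which is false. Otherwise $\tau$ is a power of $\sigma^m$, and by iteration $\tau\eps=\alpha\eps+\beta$ with $\alpha,\beta\in K'$. From $\tau^\ell\eps=\eps\notin K'$ we get $\alpha^\ell=1$. Since $K'$ is real, $\alpha=1$, and then $\ell\beta=0$. Again $\eps\in K'$, a contradiction.

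Now let $\nu=1$. Then $|n|\leq2$ and $z^a+z^b=n$ in $\F_p$. For $p>4^d$ this forces $\zeta_d^a+\zeta_d^b=n$ in $\C$. As $d$ is odd, there are two possibilities. The first is $n=2$ and $a\equiv b\equiv0\pmod d$. Then $\eps(2-\eps)=c\in K'$, contrary to $[K'(\eps):K']=\ell\geq3$.

The second is that $\ell=3$, $n=-1$ and $\zeta_d^a,\zeta_d^b$ are the two primitive cube roots of unity. Then $\sigma^m$ generates $\Gal(K/K')$, and $\sigma^m\eps=c/(n-\eps)$. The third iterate of this M\"obius transformation fixes $\eps$, which is cubic over $K'$, so it is the identity. The matrix $U=\left(\begin{smallmatrix}0&c\\-1&n\end{smallmatrix}\right)$ satisfies $U^3=(n^2-c)U-nc$. Hence $c=n^2=1$, that is, $\sigma^m\eps=1/\delta$.
\end{proof}

\section{Fields with a given subfield}\label{sec:subfield}

In this section we prove Theorem~\ref{th:relative}. Fix $d$, $K_1$ and $C$. We call a point $P=\underline\rho\in T$ \emph{small} if $\rho\neq1$ is a relative unit of a cyclic field $K\supseteq K_1$ of degree $d$, with $\Delta\geq d^{2d}$ and $h(\rho)\leq C\log\Delta$. By induction on the dimension, starting from $Z=T$, the theorem follows from the next statement.

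\begin{proposition}\label{prop:small}
Let $Z\subseteq T$ be an irreducible closed subvariety over $\Qbar$. Then $\Delta$ is bounded for the small points of $Z$ outside a proper closed subset.
\end{proposition}

We begin with some reductions. If a character $x^A$ with $A\neq0$ is constant on $Z$, then \eqref{eq:lower} applied to $\rho^A$ bounds $\Delta$. So we assume that no such character exists. In particular $r=\dim Z\geq1$.

Let $F\supseteq K_1$ be a number field over which $Z$ is defined. The group $H=\Gal(KF/F)$ is a subgroup of $G$ of index at least $\ell$, and we treat each possible $H$ separately. If $H=1$, then $K\subseteq F$ and $\Delta$ is bounded. For $\sigma^j\in H$ the point $s^jP$ is conjugate to $P$ over $F$, so $P\in Z\cap s^{-j}Z$. Hence we may assume that $H\neq1$ and that $Z$ is stable under $H$. The action of $H$ on $Z$ is faithful, because $\tau\in H$ and $x^{1-\tau}$ is not constant.

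Put $\FF=\Qbar(Z)$. Embed $Z/H$ in an affine space, take the projective closure and resolve the singularities. This gives a smooth projective variety $W$ over $F$, with geometric function field $\FF^H$, on which the reduced preimage $D$ of the hyperplane at infinity has normal crossings. Generically, a small point $P$ has an image $Q\in W(F)$. Since the coordinates of $P$ are units, $Q$ is $S$-integral with respect to $D$ for a fixed $S$. So Lemma~\ref{lem:vojta} and \eqref{eq:algebraic} show that for every $\kappa>0$ we have generically
\begin{equation}\label{eq:canonical}
h_{K_W+D}(Q)\leq\kappa\log\Delta+O_\kappa(1).
\end{equation}

To use this we need sections of multiples of $K_W+D$. Let $V\cong R\otimes\Qbar$ be the space spanned by the forms $dx_i/x_i$ on $T$. Then $V=\bigoplus V_\psi$, where $\psi$ runs over the faithful characters of $H$, and each eigenspace $V_\psi$ has dimension $[G:H]\geq3$. Let $\mathcal B$ be the sum of the prime divisors of $W$ which ramify in $\FF$ and are not contained in $D$. The next lemma is a version of the age computation in the Reid--Tai criterion \cite{Tai}.

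\begin{lemma}\label{lem:forms}
Assume that $r\geq2$. Let $\Omega=\omega_1\wedge\dots\wedge\omega_r$ and $\Omega'=\omega_1'\wedge\dots\wedge\omega_r'$, restricted to $Z$, where $\omega_i\in V_{\psi_i}$ and $\omega_i'\in V_{\bar\psi_i}$.
\begin{enumerate}
\item The product $\Omega\otimes\Omega'$ is a global section of $2(K_W+D)-(r-2)\mathcal B$.
\item If $\Omega\neq0$, then the $\omega_i'$ can be chosen so that $\Omega'\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The product is invariant under $H$, so it is a rational section of $2K_W$. Let $\Gamma$ be a prime divisor of $W$ with local equation $t$, and choose $z_2,\dots,z_r\in\FF^H$ such that $\Theta=dt\wedge dz_2\wedge\dots\wedge dz_r$ generates $K_W$ along $\Gamma$. Let $v$ be a valuation of $\FF$ above $\Gamma$, with valuation ring $\ord_v$ and with inertia group $H_v$ of order $e$. Choose a uniformizer $\pi$ on which $H_v$ acts through a character $\chi$, necessarily faithful. Every $\omega\in V$ can be written as
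$$\omega=f_1\frac{d\pi}{\pi}+f_2\,dz_2+\dots+f_r\,dz_r,\qquad f_i\in\ord_v,$$
and $\frac{d\pi}\pi\wedge dz_2\wedge\dots\wedge dz_r$ is a unit times $\Theta/t$. Hence $\Omega\otimes\Omega'\in t^{-2}\ord_v\Theta^2$, which suffices if $\Gamma\subseteq D$.

Let $\Gamma\not\subseteq D$. The functions $x_i^{\pm1}$ are integral over the coordinate ring of $Z/H$, so the $x_i$ are units at $v$ and the forms in $V$ are regular at $v$. This suffices if $e=1$. If $e>1$ and $\omega\in V_\psi$, write $\psi|_{H_v}=\chi^j$. Since $\psi$ is faithful, we can take $1\leq j\leq e-1$. The group $H_v$ acts on each $f_i$ through $\chi^j$ and acts trivially on the residue field, so $v(f_i)\geq j$. For a form in $V_{\bar\psi}$ we get $v(f_i)\geq e-j$ in the same way. Therefore $\Omega\otimes\Omega'\in\pi^{re}t^{-2}\ord_v\Theta^2=t^{r-2}\ord_v\Theta^2$. This proves (1).

For (2), let $Z_0$ be the smooth locus of $Z$. The elements of $\bigwedge^rV$ restrict to logarithmic forms on $Z_0$, and logarithmic forms inject into $H^r(Z_0,\C)$ by \cite[3.2.13--3.2.14]{Deligne}. The classes of the forms $(2\pi\sqrt{-1})^{-1}dx_i/x_i$ are integral. So the kernel of the restriction from $\bigwedge^rV$ to $Z$ is stable under complex conjugation of the coefficients, and we can take $\omega_i'=\bar\omega_i$.
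\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
First, assume that $r\geq3$. Since $V$ spans $\Omega_{\FF/\Qbar}$, some wedge of $r$ eigenforms is nonzero. By Lemma~\ref{lem:forms} the class of $2(K_W+D)-\mathcal B$ is effective, so generically $h_{\mathcal B}(Q)\leq2h_{K_W+D}(Q)+O(1)$. By purity of the branch locus, the normalization of $W\setminus(D\cup\mathcal B)$ in $\FF$ is a finite \'etale cover. After enlarging $S$, it extends to a finite \'etale cover over the $S$-integers. The point $P$ above $Q$ generates $KF$. Hence, apart from a fixed finite set of primes, if $p$ ramifies in $K$ then $Q$ meets $\mathcal B$ at every prime of $F$ above $p$. Together with \eqref{eq:canonical} this gives
$$\sum_{p\mid\Delta}\log p\leq h_{\mathcal B}(Q)+O(1)\leq2\kappa\log\Delta+O_\kappa(1).$$
Taking $\kappa=1/(4d)$ and using \eqref{eq:disc}, we see that $\Delta$ is bounded.

Now assume that $r\leq2$. Let $k\subseteq\FF$ be the field generated over $\Qbar$ by the quotients of two sections of $m(K_W+D)$, for all $m\geq1$. Such a quotient $f$ satisfies $h(f(Q))\leq m\,h_{K_W+D}(Q)+O(1)$ generically. Suppose that some character $x^A$ with $A\neq0$ is algebraic over $k$. Then \eqref{eq:algebraic} and \eqref{eq:canonical}, with $\kappa$ small, give
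$$h(\rho^A)\leq\frac{\log\Delta}{8d^2}+O(1)$$
generically, and \eqref{eq:lower} bounds $\Delta$. It remains to find such a character.

Let $r=1$. The characters form a group of units on $Z$ of rank $\varphi(d)$ modulo constants, so $Z$ has more than $\varphi(d)$ places at infinity. At most $|H|\leq d/\ell$ of them lie above one point of $D$. Hence $\deg D>\ell-1\geq2$, so $K_W+D$ is ample and $\FF$ is algebraic over $k$.

Let $r=2$. If $\omega_1,\omega_2\in V_\psi$ and $\omega_1',\omega_2'\in V_{\psi'}$ with $\omega_2\wedge\omega_2'\neq0$ on $Z$, then Lemma~\ref{lem:forms} shows that
\begin{equation}\label{eq:ratio}
(\omega_1\wedge\omega_1')/(\omega_2\wedge\omega_2')\in k.
\end{equation}
Choose $\omega_1,\omega_2,\omega_3$ in one $V_\psi$, linearly independent over $\Qbar$. By Lemma~\ref{lem:residue} they are nonzero on $Z$. We claim that on $Z$ they are linearly dependent over $k$. If two of them have nonzero wedge product, this follows from Cramer's rule and \eqref{eq:ratio}. Otherwise choose an eigenform $\omega'$ with $\omega_2\wedge\omega'\neq0$; then $\omega_1/\omega_2=(\omega_1\wedge\omega')/(\omega_2\wedge\omega')\in k$. This proves the claim. Writing the $\omega_i$ in terms of a basis of $R$, we obtain a relation as in Lemma~\ref{lem:residue}, which provides the required character.

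The models, sections and height comparisons used here can all be computed, as can the data in Lemma~\ref{lem:vojta}. So the bound and the closed subset are effective.
\end{proof}

This proves Theorem~\ref{th:relative}, and we can now deduce the main results.

\begin{proof}[Proof of Theorem~\ref{th:main}]
The subfields of $K$ are cyclic of $\ell$-power degree, so we may assume that $K=\Q(\eps)\neq\Q$. Assume that the solution is not of the excepted kind, and let $K_1\subseteq K$ be the subfield of degree $\ell$. If $p$ ramifies in $K_1$, then its inertia group is not contained in the unique maximal subgroup of $G$, so $p$ is totally ramified in $K$. By Proposition~\ref{prop:ramified} we have $p\leq p_0(d)$. Hence $K_1$ belongs to a computable finite set. We saw in the proof of that proposition that $\eps/\tau\eps\neq1$ is a relative unit of height $\ll_d\log\Delta$. So Theorem~\ref{th:relative} bounds $\Delta$, and Lemma~\ref{lem:VZ} bounds the solution.
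\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
By Northcott's theorem we can list the solutions of height at most $C(d)$, and by class field theory we can decide which of them lie in a cyclic field of degree $d$. For $\ell=3$ the excepted solutions contribute only $n=1$, which already occurs in the simplest cubic field $\Q(\zeta_9)^+\subseteq\Q(\zeta_{3d})^+$. This gives (1). For (2), take the subfields of degree $\ell$ of the fields generated by the irrational solutions. For (3), if $f(\alpha)=0$ and $f(a),f(b)\in\{\pm1\}$, then $(\alpha-a)+(b-\alpha)=b-a$ is a solution of \eqref{eq:main}.
\end{proof}

\section{Prime degree: a second proof}\label{sec:prime}

In this section $d=\ell\geq5$, and we do not use Lemma~\ref{lem:vojta} or its consequences. Now $T$ is given by $\prod x_i=1$. For $A\in\Z[G]$ we write $[A]x=(x^{\sigma^iA})_i$. The letter $\omega$ runs over the primitive $\ell$-th roots of unity. A vector $u\in\C^\ell$ with sum zero is written as $u_i=\sum_\omega\hat u_\omega\omega^i$, and $a\in\R[G]$ multiplies $\hat u_\omega$ by $a(\omega)$.

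We consider solutions of \eqref{eq:normal} with $\eps\notin\Q$. The point $(\underline\eps,\underline\delta)$ lies on one of the following five varieties $X\subset T^2$.
\begin{itemize}
\item For $\nu=1$ and $n\in\{\pm1,\pm2\}$, the variety $X$ is given by $x_i+y_i=n$ for all $i$.
\item For $\nu=-1$, it is given by the conditions that $N=x_i-y_i$ is independent of $i$ and that the polynomial $\bigl(\prod(x_i-N)-\prod x_i\bigr)/N$ vanishes.
\end{itemize}
The projection to $x$ has finite fibres, so $\dim X\leq\ell-1$. At a fixed point of $s$ we have $x_i=\xi$ and $y_i=\eta$ for all $i$, with $\xi^\ell=\eta^\ell=1$. For $\nu=1$ such a point lies on $X$ only if $n=2$ and $\xi=\eta=1$. For $\nu=-1$ it lies on $X$ only if $\xi\neq\eta$, since at $N=0$ the above polynomial equals $-\ell/\xi$.

Let $\mathcal P$ be the compact set of pairs $(a,b)\in\R[G]^2$ with $a(1)=b(1)=0$ and $|a(\omega)|^2+|b(\omega)|^2=1$ for all $\omega$. For each solution, by solving one linear equation for each pair $\omega,\bar\omega$, we can choose $(a,b)\in\mathcal P$ with
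\begin{equation}\label{eq:real}
aL(\eps)+bL(\delta)=0.
\end{equation}
These are $\ell-1$ conditions on a variety of dimension at most $\ell-1$. This is the setting of Habegger's bounded height theorem \cite{Habegger}, and we follow his method. The theorem itself does not apply, because some of the relations \eqref{eq:real} are degenerate.

\subsection{Degenerate relations}
We call $(a,b)$ \emph{degenerate} on an irreducible $Z\subseteq X$ if there is a nonzero $\C$-derivation $\partial$ of $\C(Z)$ with $a(\partial x/x)+b(\partial y/y)=0$. Here $\partial x/x$ is the vector $(\partial x_i/x_i)_i$.

\begin{lemma}\label{lem:degenerate}
Let $Z\subseteq X$ be closed, irreducible and stable under $s$, and assume that $Z$ contains a fixed point of $s$. If $(a,b)\in\mathcal P$ is degenerate on $Z$, then $\nu=-1$ and $a+\sigma^jb=0$ for some $j\not\equiv0\pmod\ell$.
\end{lemma}

\begin{proof}
The derivations in question form a $\C$-vector space on which $s$ acts, so we may take $\partial$ to be an eigenvector. Then $k=\ker\partial$ is stable under $s$ and algebraically closed in $\C(Z)$.

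We claim that $x^Ay^B\in k$ for some nonzero $(A,B)\in R^2$. If not, choose a smooth point of $Z(\C)$ at which $\partial$ is regular and none of the countably many functions $\partial(x^Ay^B)$ vanishes. Along the integral curve of $\partial$ through this point, write $x_i=x_i(0)e^{u_i(t)}$ and $y_i=y_i(0)e^{v_i(t)}$ with $u_i,v_i\in t\C[[t]]$. The $2\ell-2$ series $u_i,v_i$ with $i\neq0$ are linearly independent over $\Q$. Since $au+bv=0$, they span a $\C$-vector space of dimension at most $\ell-1$. Their exponentials generate a field of transcendence degree at most $\dim Z\leq\ell-1$. This contradicts Lemma~\ref{lem:ax}.

By the stability of $k$, all coordinates of the morphism $[A]x\cdot[B]y:Z\to T$ lie in $k$. So its image has smaller dimension than $Z$, and its fibre through the fixed point $(\xi,\eta)$ has positive dimension there. Let $(u,v)\neq0$ be a tangent vector to this fibre, in logarithmic coordinates. Then $u$ and $v$ have sum zero, $Au+Bv=0$, and $\xi u_i+\nu\eta v_i$ is independent of $i$, hence zero. Choose $\omega$ with $\hat u_\omega\neq0$ and write $\xi/\eta=\omega^j$. Then $A(\omega)=\nu\omega^jB(\omega)$, that is, $A=\nu\sigma^jB$ in $R$. Since $B\neq0$ divides a nonzero integer, we obtain
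$$c_i:=y_ix_{i+j}^\nu\in k\qquad\text{for all }i.$$
As $\partial\neq0$, it follows that not all of the $x_i$ lie in $k$.

If $\nu=1$, then $n=2$ and $j\equiv0$. So $x_i(2-x_i)\in k$ and $x_i\in k$ for all $i$, a contradiction. Hence $\nu=-1$ and $j\not\equiv0$. The equations $x_i-c_ix_{i+j}=N$ express each $x_i$ as a nonzero linear form in $x_0$ and $N$ over $k$. The product of these forms is $1$, so $\C(Z)$ has transcendence degree $1$ over $k$.

We have $(a+\sigma^jb)(\partial x/x)=0$. Suppose that $a(\omega)+\omega^jb(\omega)\neq0$ for some $\omega$. Then $\sum\omega^{-i}\partial x_i/x_i=0$, and therefore $\sum_{i\neq0}(\omega^{-i}-1)\,dx_i/x_i=0$ in the one-dimensional space $\Omega_{\C(Z)/k}$. By Lemma~\ref{lem:residue}, $x^{A'}\in k$ for some nonzero $A'\in R$. The stability of $k$ then gives $x_i\in k$ for all $i$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:near}
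Let $0<\kappa<1$ be rational. Then either $h(\eps)+h(\delta)$ is effectively bounded in terms of $\ell$ and $\kappa$, or $\nu=-1$ and $h(\delta/\sigma^j\eps)\leq\kappa h(\eps)$ for some $j\not\equiv0\pmod\ell$.
\end{proposition}

\begin{proof}
If $\nu=1$, put $\mathcal K=\mathcal P$. If $\nu=-1$, let $\mathcal K$ be the compact set of $(a,b)\in\mathcal P$ such that $\max_\omega|a(\omega)+\omega^jb(\omega)|\geq\kappa/(3\ell)$ for all $j\not\equiv0$. If the pair in \eqref{eq:real} violates this for some $j$, then $|b(\omega)|\geq1/3$ for all $\omega$, and the identity $bL(\delta/\sigma^j\eps)=-(a+\sigma^jb)L(\eps)$ gives the second alternative. So we consider only solutions with $(a,b)\in\mathcal K$. By induction on the dimension, it suffices to bound their heights generically on each irreducible closed $Z\subseteq X$ of dimension $r\geq1$. Let $F$ be a number field of definition of $Z$.

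First, assume that $Z$ contains no fixed point. By the Nullstellensatz, some integer $N_0\neq0$ lies in the ideal of $\ord_F[x_i^{\pm1},y_i^{\pm1}]$ generated by equations of $Z$ and by the differences $x_i-x_0$ and $y_i-y_0$. At $(\underline\eps,\underline\delta)$ these differences are divisible by every ramified prime ideal of $K$. Hence every ramified prime divides $N_0$, and Lemma~\ref{lem:VZ} applies.

Next, assume that $sZ\neq Z$. Then either $K\subseteq F$ and Lemma~\ref{lem:VZ} applies, or the solution lies in $Z\cap s^{-1}Z$, as in Section~\ref{sec:subfield}.

In the remaining case, no $(a,b)\in\mathcal K$ is degenerate on $Z$, by Lemma~\ref{lem:degenerate}. So for each such pair there is a smooth point $z\in Z(\C)$ at which some $r$ entries of
$$a\log(x/x(z))+b\log(y/y(z))$$
are local coordinates. They map a neighbourhood of $z$ biholomorphically onto a polydisc of some radius $\lambda>0$ about $0$. By the inverse function theorem and compactness, a single $\lambda$ works for all pairs in a neighbourhood of $\mathcal K$ in $\R[G]^2$.

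Let $q$ be a large integer, and let $(A,B)\in\Z[G]^2$ have coefficients within $1$ of those of an element of $q\mathcal K$. We apply the above to $(A/q,B/q)$. Let $f=(f_1,\dots,f_r)$ be the corresponding coordinates of $[A]x\cdot[B]y$. The points of $(2\pi\sqrt{-1}/q)\Z^r$ in the polydisc give at least $(q\lambda/2\pi)^r$ points of $Z$ at which $f$ takes the value $f(z)$ and is a local isomorphism. Hence the $f_i$ are algebraically independent and $[\Qbar(Z):\Qbar(f)]\gg q^r$.

Let $g=x_0$ or $g=y_0$, let $\Phi,m,p$ be as in Lemma~\ref{lem:compare}, and put $e=[\Qbar(Z):\Qbar(f,g)]$. We have just shown that $ep\gg q^r$. If $\Phi$ has degree $m_i>0$ in its $i$-th variable, then $em_i$ is the degree of $\Qbar(Z)$ over the field generated by $g$ and the $f_j$ with $j\neq i$. The $f_j$ are monomials with exponents $O(q)$, so B\'ezout's theorem gives $em_i\ll q^{r-1}$. Thus $m/p\ll1/q$, and Lemma~\ref{lem:compare} shows that generically
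$$h(\eps)+h(\delta)\leq\frac{c_1}{q}\,h(\eps^A\delta^B)+O_q(1),$$
with $c_1$ independent of $q$, $A$ and $B$.

On the other hand, if $(A,B)$ is within $1$ of $q(a,b)$, then \eqref{eq:real} gives $h(\eps^A\delta^B)\leq\ell(h(\eps)+h(\delta))$. Fix $q>2c_1\ell$. There are only finitely many pairs $(A,B)$, so the height is generically bounded. To find a suitable $q$ effectively, we try $q=1,2,\dots$ and compute the polynomials $\Phi$ until the quotients $m/p$ are small enough.
\end{proof}

\subsection{The degenerate case}
After changing the generator $\sigma$, we may assume that $j=1$ in Proposition~\ref{prop:near}. So the next statement, together with Lemma~\ref{lem:VZ}, completes the second proof. The idea is that one solution gives two points of very different heights, one on a hyperplane and one on a line, to which Lemma~\ref{lem:dill} applies.

\begin{proposition}
There is an effectively computable $\kappa=\kappa(\ell)>0$ with the following property. If $\nu=-1$ and $c=\delta/\sigma\eps$ satisfies $h(c)\leq\kappa h(\eps)$, then $\Delta$ is effectively bounded in terms of $\ell$.
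\end{proposition}

\begin{proof}
All implied constants depend only on $\ell$. Write $\eps_i=\sigma^i\eps$ and $c_i=\sigma^ic$, and put
$$\gamma_i=c_0\cdots c_{i-1},\qquad\beta_i=\gamma_i\eps_i,\qquad\theta_i=\gamma_0+\dots+\gamma_{i-1}.$$
Since $c$ has norm $1$, the $\gamma_i$ have period $\ell$. From $\eps_i-c_i\eps_{i+1}=n$ we obtain $\beta_i-\beta_{i+1}=n\gamma_i$. Hence
\begin{equation}\label{eq:line}
\gamma_0+\dots+\gamma_{\ell-1}=0\qquad\text{and}\qquad\eps_i=(\eps_0-n\theta_i)/\gamma_i.
\end{equation}
In particular $c\neq1$, so $K=\Q(c)$. It therefore suffices to bound $h(c)$, and we assume for a contradiction that $h(c)$ is large.

The numbers $\theta_0,\dots,\theta_{\ell-1}$ are distinct. Otherwise a sum of $m$ consecutive $\gamma_i$ vanishes for some $0<m<\ell$. As $\sigma\gamma_i=\gamma_{i+1}/c_0$, all such sums then vanish. So $\gamma_{i+m}=\gamma_i$ for all $i$, and all the $\gamma_i$ are equal, contrary to \eqref{eq:line}.

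The nonzero numbers $\gamma_i$ and $\theta_i-\theta_j$ have height $O(h(c))$, so the logarithms of their absolute values are $O(h(c))$. Let $|\beta_{i_0}|$ be minimal. Since $\prod\beta_i=\prod\gamma_i$, we have $\log|\beta_{i_0}|\leq O(h(c))$. For $i\neq i_0$ we have
$$\tfrac12|n||\theta_i-\theta_{i_0}|\leq|\beta_i|\leq|\beta_{i_0}|+|n||\theta_i-\theta_{i_0}|.$$
So, up to $O(h(c))$, the entries of $L(\eps)$ are $\log|n|$ for $i\neq i_0$ and $(1-\ell)\log|n|$ for $i=i_0$. If $\kappa$ is small, it follows that
\begin{equation}\label{eq:fourier}
|\widehat{L(\eps)}_\omega|\asymp h(\eps)\qquad\text{for every }\omega.
\end{equation}

We now set up Lemma~\ref{lem:dill} in $\PP^{\ell-1}$. By \eqref{eq:line}, the point $P_1=(\gamma_0:\dots:\gamma_{\ell-1})$ lies on the hyperplane $X_1$ given by $\sum x_i=0$. The point $P_2=(\eps_0:\dots:\eps_{\ell-1})$ lies on the line $X_2$ through $(1/\gamma_i)_i$ and $(\theta_i/\gamma_i)_i$, and $h(X_2)\ll h(c)$. The coordinates $y_i$ on $X_2$ vanish at $\ell$ distinct points, because the $\theta_i$ are distinct.

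Suppose that a point of $\PP^{\ell-1}(K)$ has unit coordinates $u_i$ and that $\sigma$ maps it to its shift. By the product formula, its height is the largest entry of the vector $(\log|u_i|-\frac1\ell\sum_j\log|u_j|)_i$. For $P_2$ this vector is $L(\eps)$. For $P_1$ we call it $g$, and we note that $(\sigma-1)g=L(c)$. Hence $h(P_1)\asymp h(c)$ and $h(P_2)\asymp h(\eps)$.

Let $q$ be a large integer, and put $a_2=q$ and $a_1=\lceil qh(P_2)/h(P_1)\rceil$. By \eqref{eq:fourier} there is $b\in\R[G]$ with $b(1)=0$, $\max_\omega|b(\omega)|\asymp1$ and $a_1g=q\,bL(\eps)$. Rounding the coefficients of $qb$ gives $A\in\Z[G]$ with coefficients $O(q)$ and with $\max_\omega|A(\omega)|\gg q$. Define
$$\phi(x,y)=[a_1]x\cdot[-A]y.$$
After multiplying all coordinates by a common monomial, $\phi$ has bidegree $(ta_1,ta_2)$ for some $t$ depending only on $\ell$. The vector attached to $\phi(P_1,P_2)$ is $a_1g-AL(\eps)=(qb-A)L(\eps)$, so
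\begin{equation}\label{eq:upper}
h(\phi(P_1,P_2))\ll h(P_2).
\end{equation}

Next we verify \eqref{eq:intersection}. Let $Y_1$ have dimension $r\leq\ell-2$ and degree $e$. If $Y_2$ is a point, then $I(Y_1,Y_2)=ea_1^r$. So let $Y_2=X_2$. Choose $r+1$ of the functions $x_i/x_0$, with $i\neq0$, which include a transcendence basis for $Y_1$, and let $\pr$ be the resulting projection to $\Gm^{r+1}$. The image of $Y_1$ is dense in an irreducible hypersurface $f=0$ with $\deg f\leq e$. The polynomial $f$ contains two distinct monomials, say with exponents $\mathbf m$ and $\mathbf m'$. Let $X_2^\circ\subset X_2$ be the open set where all coordinates are nonzero, and let
$$\Gamma=\{(u,y)\in\Gm^{r+1}\times X_2^\circ\;:\;u^{a_1}=\pr([A]y)\}.$$
This is an \'etale cover of $X_2^\circ$ of degree $a_1^{r+1}$.

Since $\phi^*\mathcal O(1)$ is globally generated, $I(Y_1,X_2)$ is at least the number of isolated points in any fibre of $\pr\circ\phi$. For general $z\in\Gm^{r+1}$, the fibre over $z^{a_1}$ is finite, and it has at least one point for each zero of the function $f(zu)$ on $\Gamma$. These zeros are simple by Kleiman's transversality theorem. At each point at infinity of $\Gamma$, the order of $f(zu)$ is the least order of its monomials, again because $z$ is general. So the number of zeros is at least the degree of $u^{\mathbf m-\mathbf m'}$ on $\Gamma$. This is $a_1^r$ times the degree of $\pr([A]y)^{\mathbf m-\mathbf m'}$ on $X_2$.

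The last function equals $y^{\mu A}$ for a nonzero $\mu\in\Z[G]$ with $\mu(1)=0$ and $\|\mu\|_1\leq4e$. As the $y_i$ vanish at distinct points, its degree is $\frac12\|\mu A\|_1\geq\frac12\max_\omega|\mu(\omega)A(\omega)|$. Each $\mu(\omega)$ is a nonzero algebraic integer whose conjugates have absolute value at most $4e$, so $|\mu(\omega)|\geq(4e)^{2-\ell}$. Altogether
$$I(Y_1,X_2)\gg e^{2-\ell}a_1^ra_2.$$
Thus \eqref{eq:intersection} holds with $w=\ell-2$ and with $\theta$ depending only on $\ell$.

The constant $c_0$ of Lemma~\ref{lem:dill} is therefore independent of $q$. The condition $h(P_1)\geq c_0(h(X_1)+1)$ holds because $h(c)$ is large. The conditions $a_1\geq c_0a_2$ and $h(P_2)\geq c_0(h(X_2)+1)$ hold if $\kappa$ is small. Lemma~\ref{lem:dill} and \eqref{eq:upper} now give $q\,h(P_2)\ll h(P_2)$, which is false for large $q$.
\end{proof}

\end{document}
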